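\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Positive Knots, Band Sums and the Lower Central Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot is band prime if every expression of it as a band sum is trivial. Boninger proved that positive knots have this property by analyzing incompressible planar surfaces in handlebodies. We give a shorter proof, in which that analysis is replaced by a single relation in a free group. The relation can be read off a splitting sphere, and it forces the curve encircling the band into every term of the lower central series.
\end{abstract}

\maketitle

\section{Introduction}

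A {\em splitting sphere} for a two-component link $K_0 \cup K_1 \subset S^3$ is a sphere in the link complement which separates $K_0$ from $K_1$. Suppose one exists, and let $b = I \times I \subset S^3$ be a band with $b \cap K_i = I \times \{i\}$. Exchanging the ends $I \times \partial I$ of the band for its sides $\partial I \times I$ turns the link into a knot, the {\em band sum} $K_0 \#_b K_1$. We call $\{1/2\} \times I$ the {\em core} of $b$ and the arcs $I \times \{t\}$ its {\em co-cores}. The band sum is {\em trivial} if some splitting sphere meets $b$ in exactly one co-core, and a knot is {\em band prime} if all of its band sum decompositions are trivial.

Band sums supply basic examples of Gordon's ribbon concordances \cite{gor81, miy98}. Boninger and Greene \cite{bogr} and Tagami \cite{tag23} proposed that positive knots, those having a diagram with only positive crossings, should be minimal under ribbon concordance. As evidence, Boninger and Greene established band primeness for special alternating knots, while earlier work of Baker and Motegi treats fibered strongly quasi-positive knots \cite{bamo17}. Boninger then proved the following theorem, for which this note gives a simpler argument.

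\begin{thm}[{\cite[Theorem 1.2]{bon24}}]
\label{thm:main}
Every positive knot is band prime.
\end{thm}

Like Boninger, we begin with theorems of Rudolph, Gabai and Ozawa, which place the band in a Seifert surface whose exterior $H$ is a handlebody. The problem is then to trivialize the band. The proof in \cite{bon24}, the only earlier one we know, chooses a splitting sphere meeting the band minimally and shows that its intersection with $H$ is incompressible. It then uses boundary compressions to classify the incompressible planar surfaces in a handlebody whose boundary curves are parallel and separating \cite[Lemmas 3.1 and 3.2]{bon24}.

We make no attempt to simplify the intersection of the sphere with the band. However complicated it is, the sphere crosses the core algebraically once. If $x \in \pi_1(H)$ is the class of a curve encircling the band, it follows that a product of conjugates of $x^{\pm 1}$ with total exponent $\pm 1$ is trivial. In a free group this forces $x = 1$, and Dehn's lemma produces a new sphere which meets the band once.

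\subsection{Further discussion}

Three other ingredients of the original proof also drop out. Miyazaki's ribbon concordance theorem \cite{miy98} and Zemke's Floer-theoretic genus inequality \cite{zem19} are replaced by an evident surface in the four-ball. Since we trivialize the given band directly, we do not need Miyazaki's theorem that a band sum isotopic to the connected sum is trivial \cite[Theorem 1]{miy20}. The argument also recovers Boninger's general criterion \cite[Theorem 3.3]{bon24}, with ``free'' weakened to ``residually nilpotent.'' We do not revisit the separate results of \cite{bon24} on ribbon minimality and Alexander modules.

The algebraic idea is an old one. For free groups, Lemma \ref{lem:group} below is a special case of the Cockcroft property of one-relator presentations \cite{coc54}, and its proof is the simplest form of the induction along the lower central series used by Stallings \cite{sta65}. Gordon applied that series to ribbon concordance in \cite[Lemma 3.4]{gor81}. Our contribution is to apply it to the splitting sphere of a band sum.

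\subsection{Outline}

Section \ref{sec:background} states the results we quote and records a standard fact about splitting spheres. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Seifert Surfaces of Positive Knots and Band Sums}
\label{sec:background}

Write $g$ for the Seifert genus of a knot and $g_4$ for its smooth slice genus. Recall that a minimal genus Seifert surface is incompressible, so by the loop theorem its interior is $\pi_1$-injective in the knot complement. Positivity enters only through the next two theorems.

\begin{thm}[Rudolph \cite{rud93, rud99}]
\label{thm:rudolph}
A positive knot $K$ satisfies $g(K) = g_4(K)$.
\end{thm}

\begin{thm}[{Ozawa \cite[Corollary 1.2]{oza02}}]
\label{thm:ozawa}
The group $\pi_1(S^3 - S)$ is free whenever $S$ is an incompressible Seifert surface for a positive knot.
\end{thm}

About band sums we quote one result, due to Gabai; see also Scharlemann \cite[Section 8]{sch89}. Note that the band in its conclusion is the given one.

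\begin{thm}[{Gabai \cite[Theorem 1]{gab87}}]
\label{thm:gabai}
Any band sum $K = K_0 \#_b K_1$ satisfies $g(K) \geq g(K_0) + g(K_1)$. If equality holds, then $K_0$ and $K_1$ bound disjoint minimal genus Seifert surfaces $S_0$ and $S_1$ which meet $b$ only in its ends, so that $S_0 \cup b \cup S_1$ is a minimal genus Seifert surface for $K$.
\end{thm}

The surfaces $S_0$ and $S_1$ can be separated by a sphere. This is well known (see the proof of \cite[Lemma 5]{miy20}), and we include the argument for completeness.

\begin{lemma}
\label{lem:sphere}
If the components of a split link $K_0 \cup K_1$ bound disjoint minimal genus Seifert surfaces $S_0$ and $S_1$, then some splitting sphere misses $S_0 \cup S_1$.
\end{lemma}

\begin{proof}
Take a splitting sphere $\Sigma$ transverse to $S_0 \cup S_1$. Each circle of $\Sigma \cap S_i$ is null-homotopic in $\Sigma \subset S^3 - K_i$, and hence bounds a disk in $S_i$. Surgery on $\Sigma$ along an innermost such disk gives two spheres in the link complement, each with fewer circles of intersection. A generic arc from $K_0$ to $K_1$ crosses one of them an odd number of times, so that one is a splitting sphere. Repeat until no circles remain.
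\end{proof}

\section{The Band is Trivial}
\label{sec:proof}

For a group $G$, put $G_0 = G$ and $G_{k+1} = [G_k, G]$. These subgroups form the {\em lower central series}, and $G$ is called {\em residually nilpotent} when their intersection is trivial. By a classical theorem of Magnus, free groups are residually nilpotent \cite[Chapter 5]{mks}.

\begin{lemma}
\label{lem:group}
Let $x$ be an element of a residually nilpotent group $G$, and suppose
\begin{equation}
\label{eq:relation}
\prod_{j=1}^n w_j x^{\epsilon_j} w_j^{-1} = 1
\end{equation}
for some $w_j \in G$ and integers $\epsilon_j$ with $\sum_j \epsilon_j = \pm 1$. Then $x = 1$.
\end{lemma}

\begin{proof}
If $x \in G_k$, then $x$ is central in $G/G_{k+1}$. In that quotient (\ref{eq:relation}) reads $x^{\pm 1} = 1$, so $x \in G_{k+1}$. By induction $x$ lies in every $G_k$.
\end{proof}

By Theorems \ref{thm:rudolph} and \ref{thm:ozawa} and the theorem of Magnus, Theorem \ref{thm:main} is a special case of the following statement.

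\begin{thm}
\label{thm:general}
A knot $K \subset S^3$ is band prime provided that:
\begin{itemize}
\item its genus and smooth slice genus agree, and
\item $\pi_1(S^3 - S)$ is residually nilpotent for each minimal genus Seifert surface $S$ of $K$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose $K = K_0 \#_b K_1$. Choose minimal genus Seifert surfaces for $K_0$ and $K_1$ in the two balls bounded by a splitting sphere, and push their interiors into $B^4$. Together with $b$ they form an embedded orientable surface in $B^4$ with boundary $K$ and genus $g(K_0) + g(K_1)$. Smoothing this surface and pushing the rest of its interior off $S^3$, we find
$$
g(K) = g_4(K) \leq g(K_0) + g(K_1).
$$
Theorem \ref{thm:gabai} therefore gives a minimal genus Seifert surface $S = S_0 \cup b \cup S_1$ for $K$, and Lemma \ref{lem:sphere} gives a sphere $\Sigma$ separating $S_0$ from $S_1$.

Write a closed regular neighborhood of $S$ as $N = N_0 \cup T \cup N_1$. Here $N_i$ is a regular neighborhood of $S_i$ missing $\Sigma$, and $T = D^2 \times [\delta, 1 - \delta]$ is a one-handle running along $b$, whose cross-section $D_t = D^2 \times \{t\}$ meets $S$ in the co-core $I \times \{t\}$. Let
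$$
H = S^3 - \operatorname{int} N \qquad \text{and} \qquad \gamma = \partial D_{1/2} \subset \partial H.
$$
The group $\pi_1(H) \cong \pi_1(S^3 - S)$ is residually nilpotent by hypothesis.

By general position, after an isotopy in the complement of $N_0 \cup N_1$, the sphere $\Sigma$ meets $T$ in finitely many cross-sections $D_{t_1}, \dots, D_{t_n}$. Orient $\Sigma$ and the core of $b$, and let $\epsilon_j = \pm 1$ be the sign of their intersection in $D_{t_j}$. The core has its endpoints on opposite sides of $\Sigma$, so
$$
\epsilon_1 + \cdots + \epsilon_n = \pm 1.
$$

Now $P = \Sigma \cap H$ is a sphere with $n$ holes. For a suitable orientation of $\gamma$, the $j$th oriented boundary circle of $P$ slides along $\partial D^2 \times [\delta, 1 - \delta]$ to $\gamma^{\epsilon_j}$, for every $j$. The oriented boundary circles of a sphere with holes, joined to a basepoint by suitable arcs, have trivial product in its fundamental group. Mapping this identity to $\pi_1(H)$ gives a relation of the form (\ref{eq:relation}) with $x = [\gamma]$. By Lemma \ref{lem:group}, $\gamma$ is null-homotopic in $H$.

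Dehn's lemma \cite{pap57} says that a simple closed curve in the boundary of a three-manifold which is null-homotopic in the manifold bounds a properly embedded disk. Let $E \subset H$ be such a disk for $\gamma$. Then $E \cup D_{1/2}$ is an embedded sphere which meets $S$ precisely in the co-core $I \times \{1/2\}$. It misses $K_0 \cup K_1$, and it separates $K_0$ from $K_1$ because it crosses the core once. Hence the band sum is trivial.
\end{proof}

\begin{rmk}
Neither hypothesis of Theorem \ref{thm:general} suffices alone. The square knot is a non-trivial band sum of two unknots, although it is fibered and so satisfies the second. Baker and Motegi give non-trivial band sums which are strongly quasi-positive, and so satisfy the first \cite[Section 4.1]{bamo17}. For such a band sum, the proof above shows that $[\gamma]$ is a non-trivial element lying in every term of the lower central series of $\pi_1(H)$.
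\end{rmk}

\end{document}
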